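\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\rr{\mathbb R}\def\cc{\mathbb C}\def\zz{\mathbb Z}\def\bS{\mathbb S}\def\E{\mathbb E}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cL{\mathcal L}\def\cO{\mathcal O}
\def\e{{\rm e}}\def\i{{\rm i}}\def\fr{{\rm fr}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\Var{\operatorname{Var}}\def\Tr{\operatorname{Tr}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\title[No monotone $c$-function of the radius]{No monotone $c$-function of the radius\\ on two-dimensional de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

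\begin{document}

\begin{abstract}
We consider the $c$-functions of the radius introduced by Loparco for unitary quantum field theories on the $2$-sphere and on de Sitter space. We show that they are not monotone. For relevant perturbations of the compact boson, the one given by the discrete series weight of the stress tensor can approximate any continuous function with values in $[0,1]$. More generally, we prove that a continuous, additive function of the stress tensor correlators which is monotone in the radius for all sine-Gordon flows is constant along each of them.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}

Zamolodchikov's theorem \cite{Z} attaches to a unitary two-dimensional quantum field theory a decreasing function of the length scale, equal to the central charge at fixed points. On a sphere, or on the de Sitter space obtained from it by Wick rotation, the radius $R$ is itself a length scale. It is an old idea \cite{C} to follow the renormalization group flow by varying $R$ at fixed couplings, and to look for a monotone function of $R$.

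Monotonicity is known in other variables. Osborn--Shore \cite{OS} adapted Zamolodchikov's argument to the sphere, and Abate--Torroba \cite{AT} obtained an entropic $c$-theorem on de Sitter space. In both cases $R$ is fixed and the size of an interval varies. For the dependence on $R$, candidates built from the free energy were ruled out by Santoni--Scardino \cite{SS} and Scardino \cite{S}. In two dimensions, \cite{S} excludes all polynomial subtractions in $R\partial_R$ for flows to a gapped phase, under assumptions on the behavior at the two endpoints.

This obstruction does not affect functions built from correlators. Loparco \cite{L} found two such functions which interpolate between the ultraviolet and infrared central charges:
\begin{itemize}
\item $c_1(R)$, a combination of components of the two-point function of the stress tensor at antipodal points;
\item $c_2(R)$, the weight of the $\Delta=2$ discrete series in the spectral decomposition of that two-point function.
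\end{itemize}
He checked that they are non-increasing for the free massive scalar and fermion, and left the general case open. The question is recorded as still open in \cite[Sect.~VIII]{S}.

\medskip

In this paper we answer it in the negative, and we show that the failure cannot be repaired by a different choice of function. We work with \emph{sine-Gordon models}, that is, $N$ compact bosons with action
\[
\frac12\int|\nabla\varphi|^2+\sum_\alpha g_\alpha\int\wick{\e^{\i\alpha\cdot\varphi}},
\]
where the sum is finite and real, and $|\alpha|<1$, see Def.~\ref{def:model}. These are perturbations of a unitary conformal field theory, with $c^{\rm UV}=N$, a unique vacuum and discrete spectrum, by finitely many relevant primary fields. They exist non-perturbatively on every sphere, they are reflection positive, and $c_1(R),c_2(R)\to N$ as $R\to0$.

\begin{theorem}\label{thm1}
Let $0<R_-<R_*<R_+$.
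\begin{enumerate}
\item For every continuous $f:[R_-,R_+]\to[0,1]$ and every $\epsilon>0$, there is a sine-Gordon model with $N=1$ such that $|c_2(R)-f(R)|<\epsilon$ for all $R\in[R_-,R_+]$.
\item For every $B>0$, there is a sine-Gordon model with $N=1$ such that
\[
c_1(R_*)<\min\big(c_1(R_-),c_1(R_+)\big)-B .
\]
\end{enumerate}
In particular neither $c_1$ nor $c_2$ is monotone in general.
\end{theorem}

The range of $f$ in (1) is the largest possible: $c_2\leq c^{\rm UV}$ by a sum rule, and $c_2$ is non-negative in a unitary theory because it is a spectral weight \cite{L}.

To treat arbitrary functions, let $W_{\cA,R}$ be the generating functional of the connected stress tensor correlators of a model $\cA$ on the sphere of radius $R$. We normalize it so that the cosmological constant drops out. Let $W^\fr_\xi$ be the same object for a free scalar of mass $m=\xi/R$. Taking a tensor product of theories adds these functionals. Convergence is meant in the sense of Def.~\ref{def:conv}, which implies convergence of all the correlators, contact terms included. Our second result says that, up to a free massive factor, a single flow can visit prescribed theories in any order.

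\begin{theorem}\label{thm2}
Let $\cA_1,\dots,\cA_n$ be sine-Gordon models perturbing the same $N$ compact bosons, $N\geq0$. Let $R_1,\dots,R_n>0$ be distinct and let $\xi_1,\dots,\xi_n>0$. Then there is a sequence $\cB_p$ of sine-Gordon models with $N+1$ components such that
\[
W_{\cB_p,R_j}\longrightarrow W^\fr_{\xi_j}+W_{\cA_j,R_j}\quad\hbox{as }p\to\infty,\qquad j=1,\dots,n .
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $\cC$ be a sequentially continuous real function on the set of all functionals $W_{\cA,R}$ and $W^\fr_\xi+W_{\cA,R}$. Assume that $R\mapsto\cC(W_{\cA,R})$ is non-increasing for every sine-Gordon model $\cA$. Then $\cC(W^\fr_\xi+W_{\cA,R})$ does not depend on $\xi$, on $R$, or on the couplings of $\cA$.

If moreover $\cC$ is additive, i.e.~$\cC(W^\fr_\xi+W_{\cA,R})=\cC(W^\fr_\xi)+\cC(W_{\cA,R})$, then $\cC(W_{\cA,R})$ equals its value at the ultraviolet fixed point for all $\cA$ and $R$.
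\end{corollary}

The mechanism is as follows. Suppose the potential has deep wells of several types, with $n_j$ wells of mass $m_j$ and energy density $\varepsilon_j$. On the sphere, type $j$ has weight roughly $n_j\e^{-4\pi\varepsilon_jR^2}$. Multiplicity decides which type dominates at small radius, and energy decides at large radius. The masses can be chosen independently of both, so a heavy field at one radius can be followed by a light field at a larger one.

Two points need care. First, we need Laplace asymptotics for the interacting measure which are uniform in a complex Weyl factor. Such asymptotics, with a mixture of Gaussians as the limit, go back to Ellis--Rosen \cite{ER}; see Gess--Seong--Tsatsoulis \cite{GST} for $\Phi^4_2$. We give a direct proof of the version that we need. Second, $c_2$ is a residue at the eigenvalue which corresponds to conformal Killing vectors, so it is not read off from any single spherical harmonic. We control it using reflection positivity across the equator.

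Our results concern compact intervals of radii, and we do not construct the limit $R\to\infty$. They do not contradict $c^{\rm UV}\geq c^{\rm IR}$. The potentials have many frequencies, and we do not decide whether $c_1,c_2$ are monotone for a single cosine.

\subsection{Plan of the paper}
Sect.~\ref{sec2} constructs the models and proves reflection positivity. Sect.~\ref{sec3} expresses $c_1,c_2$ through a spectral measure and proves their continuity. Sect.~\ref{sec4} contains the semiclassical limit. Sect.~\ref{sec5} proves the main results. Appendix~\ref{app} contains a computation for the free scalar.

\subsection{Notation}
We denote by $(\bS^2,g_0)$ the unit sphere in $\rr^3$, by $\nabla^2$ its Laplacian, and by $x^*$ the reflection of $x$ in the equator. Integrals and $L^2$ norms $\|\cdot\|$ of functions refer to the area measure. We set $\lambda_l=l(l+1)$, and $\Pi_l$ is the projection on spherical harmonics of degree $l$.

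A kernel $G(x\cdot y)$ acts on $\operatorname{Ran}\Pi_l$ by the number $G_l=2\pi\int_{-1}^1GP_l\,d\sigma$, where $P_l$ is the Legendre polynomial. For $\mu>0$, the kernel of $(-\nabla^2+\mu)^{-1}$ is $D_\mu(x\cdot y)$, where
\begin{equation}\label{green}
D_\mu(\sigma)=D_\mu(-1)\sum_{n\geq0}\frac{\prod_{j<n}(\mu+\lambda_j)}{(n!)^2}\Big(\frac{1+\sigma}2\Big)^n,\qquad D_\mu(-1)=\frac1{4\cosh(\pi\sqrt{\mu-1/4})}.
\end{equation}
The Gaussian free field $X$ with zero average has covariance
\[
C(x,y)=-\frac1{2\pi}\log d(x,y),\qquad d(x,y)=\frac{\sqrt\e}2|x-y| .
\]
Wick ordering always refers to $C$. We often use the inequality
\begin{equation}\label{elem}
|\e^{-z}-\e^{-w}|\leq|z-w|\,(|\e^{-z}|+|\e^{-w}|),\qquad z,w\in\cc .
\end{equation}

\section{Sine-Gordon models on the sphere}\label{sec2}

\subsection{Vertex operators}
The existence of sine-Gordon models at small frequency is classical, see \cite{F,JSW}, and \cite{GKR} for the compact boson on a surface. We use a martingale construction, as in \cite{LRV}, because it also gives the uniform bound in Lemma~\ref{chaos}~(2).

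Let $e_{lm}$ be real orthonormal spherical harmonics and $B_{lm}$ independent Brownian motions. For an integer $L\geq0$ and $0\leq r\leq1$ set
\[
Y_r=\sum_{l>L}\sum_m\lambda_l^{-1/2}B_{lm}(r^l)e_{lm}.
\]
Then $Y=Y_1$ is the part of $X$ of degree greater than $L$. For $r<1$ the field $Y_r$ is smooth, with covariance $C_r=\sum_{l>L}r^l\lambda_l^{-1}\Pi_l$ and variance $v_r=C_r(x,x)$. We have
\begin{equation}\label{cov}
0\leq\partial_rC_r\leq\frac1{L+2},\qquad0\leq C_r\leq\frac12,\qquad\Tr C_r=4\pi v_r\leq2\log\frac1{1-r}.
\end{equation}
For $b\in\rr$ we set $M^b_r=\exp(\i bY_r+b^2v_r/2)$ and $M_r^b(f)=\int fM^b_r$.

\begin{lemma}\label{chaos}
\begin{enumerate}
\item Let $|b|\leq2$ and $f\in L^2(\bS^2)$. As $r\to1$, $M^b_r(f)$ converges in every $L^p$, $p<\infty$, to a limit $M^b(f)$ which is linear and continuous in $f$. The moments $\E\,\e^{t|M_r^b(f)|}$ and $\E\,\e^{t|M^b(f)|}$ are bounded in terms of $t$ and $\|f\|$ only.
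\item Define $Q^b(f)$ by $M^b(f)=\int f+\i bY(f)+b^2Q^b(f)$. For each $t>0$ and all sufficiently large $L$,
\[
\sup\big\{\E\,\e^{t|Q^b(f)|}:\ 0<|b|\leq1,\ \|f\|_\infty\leq1\big\}<\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A real continuous martingale $A$ with $A_0=0$ satisfies $\E\,\e^{tA}\leq(\E\,\e^{2t^2\langle A\rangle})^{1/2}$, by the Cauchy--Schwarz inequality. We apply this to real and imaginary parts.

We have $dM^b_r=\i bM^b_r\,dY_r$. By \eqref{cov}, the quadratic variations of both parts of $M_r^b(f)$ are at most
\[
b^2\|f\|^2\int_0^1\e^{b^2v_r}dr\leq4\|f\|^2\int_0^1(1-r)^{-2/\pi}dr .
\]
This bound is finite and deterministic, which proves (1).

Next, $Q^b(f)$ is the terminal value of the martingale with differential $\i b^{-1}\int f(M^b_r-1)\,dY_r$. For $|b|\leq1$ we have $|M^b_r-1|\leq|b|(|Y_r|+\e^{v_r/2})$. The quadratic variations are therefore at most
\[
\frac2{L+2}\int_0^1\big(\|Y_r\|^2+4\pi\e^{v_r}\big)dr .
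\]
The second term is deterministic and finite. For $0<\epsilon\leq1/8$, Jensen's inequality and \eqref{cov} give
\[
\E\exp\Big(\epsilon\int_0^1\|Y_r\|^2dr\Big)\leq\int_0^1\det(1-2\epsilon C_r)^{-1/2}dr\leq\int_0^1\e^{2\epsilon\Tr C_r}dr\leq\int_0^1(1-r)^{-1/2}dr .
\]
This proves (2) once $L$ is large compared with $t^2$.
\end{proof}

Fix $\beta_1,\dots,\beta_N>0$ and let $\Gamma=\bigoplus_j\beta_j\zz\subset\rr^N$. The compact boson is $\varphi=a+X$, where $a$ is uniform on $\prod_j\rr/2\pi\beta_j^{-1}\zz$ and $X$ has $N$ independent free field components. For $\alpha\in\Gamma$ with $|\alpha|<1$, Lemma~\ref{chaos} with $L=0$, applied to $\alpha\cdot X/|\alpha|$, defines
\[
V_\alpha(f)=\int f\,\wick{\e^{\i\alpha\cdot\varphi}}
\]
(with $V_0(f)=\int f$). Its scaling dimension is $\Delta_\alpha=|\alpha|^2/4\pi$. For $f_j\in L^2(\bS^2)$ one has
\begin{equation}\label{moments}
\E\prod_{j=1}^nV_{\alpha_j}(f_j)=\delta_{\sum\alpha_j,0}\int\prod_jf_j(x_j)\prod_{i<j}d(x_i,x_j)^{\alpha_i\cdot\alpha_j/2\pi}\,dx_1\cdots dx_n .
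\end{equation}
Indeed, for $r<1$ this holds with the kernel $\exp(-\sum_{i<j}\alpha_i\cdot\alpha_j\,C_r(x_i,x_j))$. The square of this kernel is the kernel for the charges $\sqrt2\alpha_j$, whose integral is bounded in $r$ by Lemma~\ref{chaos}~(1). The kernels converge almost everywhere, hence also weakly in $L^2$.

\subsection{Partition function and stress tensor}

\begin{definition}\label{def:model}
A \emph{sine-Gordon model} $\cA$ consists of a lattice $\Gamma$ as above and couplings $g_\alpha=\overline{g_{-\alpha}}$, for $\alpha\in\Gamma$ with $|\alpha|<1$. Its interaction and its partition function in the metric $\e^{2\omega}g_0$ are given by
\[
I_\cA(\omega)=\sum_\alpha g_\alpha V_\alpha\big(\e^{(2-\Delta_\alpha)\omega}\big),\qquad Z_\cA(\omega)=\E\,\e^{-I_\cA(\omega)},
\]
\[
W_\cA(\omega)=\frac N{24\pi}\int\big(|\nabla\omega|^2+2\omega\big)+\log Z_\cA(\omega).
\]
\end{definition}

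The first term of $W_\cA$ is the conformal anomaly of the unperturbed theory. We allow $N=0$, in which case $\cA$ is just a vacuum energy. By Lemma~\ref{chaos}, $Z_\cA$ is holomorphic on $C(\bS^2;\cc)$ and bounded on bounded sets. It is positive for real $\omega$, and it can be expanded in powers of $I_\cA$.

Let $\chi$ be a conformal transformation, with $\chi^*g_0=|\chi'|^2g_0$. Then
\[
d(\chi x,\chi y)^2=|\chi'(x)|\,|\chi'(y)|\,d(x,y)^2 .
\]
By \eqref{moments} and charge neutrality, $Z_\cA$ is invariant under $\omega\mapsto\omega\circ\chi+\log|\chi'|$. The anomaly term has the same invariance \cite{O}. By uniformization, $W_\cA$ is therefore a diffeomorphism invariant function of an arbitrary smooth metric on $\bS^2$. Its derivatives in the metric are the connected correlators of the conserved stress tensor.

The sphere of radius $R$ corresponds to $\omega=\log R$. We remove the constant and the area term by setting
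\begin{equation}\label{norm}
W_{\cA,R}(\omega)=W_\cA(\log R+\omega)-W_\cA(\log R)-\frac{R\partial_RW_\cA(\log R)}{8\pi}\int(\e^{2\omega}-1).
\end{equation}
This functional is still conformally invariant. By rotation invariance it has a critical point at $\omega=0$.

\begin{definition}\label{def:conv}
We write $W_p\to W$ if the differences $W_p-W$ extend holomorphically to a fixed ball around $0$ in $C(\bS^2;\cc)$ and tend to zero uniformly on it.
\end{definition}

\subsection{The two-point function of the trace}
Fix $\cA$ and $R$, write $I=I_\cA(\log R)$, and let $\langle\cdot\rangle$ be the expectation with weight $\e^{-I}$. Up to a constant, $R^2$ times the trace of the stress tensor is the real field
\[
\Theta=-\sum_\alpha(2-\Delta_\alpha)g_\alpha R^{2-\Delta_\alpha}V_\alpha .
\]
The Hessian of $\log Z_\cA$ at $\log R$ is the quadratic form
\begin{equation}\label{hess}
\omega\longmapsto\langle\Theta(\omega)^2\rangle-\langle\Theta(\omega)\rangle^2+{\rm const}\,\|\omega\|^2 .
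\end{equation}

\begin{proposition}\label{rp}
The covariance of $\Theta$ has a kernel $G(x\cdot y)$ with $G$ continuous and integrable on $[-1,1)$. The kernel $G(x^*\cdot y)$ is positive semi-definite on the open upper hemisphere.
\end{proposition}

\begin{proof}
Expanding $\e^{-I}$ and using \eqref{moments}, we find that $\E[V_\alpha(f)V_{\alpha'}(f')\e^{-I}]$ has the kernel
\[
d(x,y)^{\alpha\cdot\alpha'/2\pi}\,\E\Big[\e^{\i(\alpha+\alpha')\cdot a}\exp\Big(-\sum_\kappa g_\kappa R^{2-\Delta_\kappa}V_\kappa\big(d(\cdot,x)^{\alpha\cdot\kappa/2\pi}d(\cdot,y)^{\alpha'\cdot\kappa/2\pi}\big)\Big)\Big].
\]
All exponents are larger than $-1/2\pi$. The arguments of $V_\kappa$ thus depend continuously on $(x,y)\in\bS^2\times\bS^2$ as elements of $L^2$. By Lemma~\ref{chaos} and \eqref{elem}, the expectation is bounded and continuous. Together with rotation invariance this proves the first statement.

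Let $P$ be a polynomial in the variables $V_\alpha(f)$, with $f$ supported in the upper hemisphere, and let $P^*$ be the complex conjugate of its reflection. We claim that $\E[P^*P]\geq0$. Use the stereographic coordinate $z$ in which the upper hemisphere is $\{|z|<1\}$, so that
\[
d(x^*,x')=\sqrt\e\,|1-\bar zz'|\,(1+|z|^2)^{-1/2}(1+|z'|^2)^{-1/2}.
\]
By \eqref{moments}, $\E[P^*P]$ is given by a kernel on pairs of charge configurations $q=(\alpha_i,z_i)$ and $q'=(\alpha'_j,z'_j)$. It vanishes unless the two total charges agree. If they agree, it equals
\[
u(q)u(q')\exp\Big(\frac1{2\pi}\sum_{n\geq1}\frac1n\Re\big(\overline{p_n(q)}\cdot p_n(q')\big)\Big),\qquad p_n(q)=\sum_i\alpha_iz_i^n,
\]
for some positive function $u$. This kernel is positive semi-definite by the Schur product theorem, which proves the claim.

Let $I_+$ be the part of $I$ coming from the upper hemisphere, and let $f$ be real and supported there. We apply the claim to the Taylor polynomials of $(\Theta(f)-\langle\Theta(f)\rangle)\e^{-I_+}$, which converge in $L^2$. This gives the second statement.
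\end{proof}

\section{The $c$-functions}\label{sec3}

\subsection{K\"all\'en--Lehmann representation}
Representations of the following type are well known \cite{BM,NO}. We include a short proof under the hypotheses at hand.

\begin{proposition}\label{kl}
Let $G$ have the properties stated in Prop.~\ref{rp}. Then there are $\nu_0\geq0$ and a positive measure $\rho$ on $(0,\infty)$ with $\int\mu^{-1}d\rho<\infty$, such that
\[
G=\nu_0+\int D_\mu\,d\rho(\mu).
\]
\end{proposition}

\begin{proof}
For $x_s=(\cos s,0,\sin s)$ with $0<s<\pi$ we have $x_s^*\cdot x_{s'}=\cos(s+s')$. Widder's theorem \cite{W} states that a continuous function $k$ on an open interval, for which the kernel $k(s+s')$ is positive semi-definite, is a two-sided Laplace transform of a positive measure. Hence $G(\cos t)$ is real analytic on $(0,2\pi)$. It is even about $t=\pi$, so $G$ is real analytic on $[-1,1)$, including the point $-1$.

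Let $\cL=\partial_\sigma(1-\sigma^2)\partial_\sigma$ and $A_j=(\cL^jG)(-1)$. The Laplacian in either variable of $G(x^*\cdot y)$ acts on $G$ by $\cL$. Let $\delta$ be the Dirac mass at the north pole and $p(\mu)=\sum p_j\mu^j$ a real polynomial. Testing the kernel on $p(\nabla^2)\delta$ gives $\sum p_ip_jA_{i+j}\geq0$.

For a smooth function $H$, the value of $\partial_{x_1}\partial_{y_1}H(x^*\cdot y)$ at the pole is $H'(-1)=\frac12(\cL H)(-1)$. Testing on $p(\nabla^2)\partial_{x_1}\delta$ thus gives $\sum p_ip_jA_{i+j+1}\geq0$. By Stieltjes' theorem, $A_j=\int\mu^jd\nu$ for a positive measure $\nu$ on $[0,\infty)$.

Set $\zeta=(1+\sigma)/2$, so that $\cL\zeta^n=n^2\zeta^{n-1}-\lambda_n\zeta^n$. By induction, the coefficient of $\zeta^n$ in the Taylor series of $G$ is
\[
\frac1{(n!)^2}\Big(\prod_{j<n}(\cL+\lambda_j)G\Big)(-1)=\frac1{(n!)^2}\int\prod_{j<n}(\mu+\lambda_j)\,d\nu\geq0 .
\]
By Pringsheim's theorem the series converges to $G$ on $0\leq\zeta<1$. Using \eqref{green} and monotone convergence, we obtain the representation with $\nu_0=\nu(\{0\})$ and $d\rho=D_\mu(-1)^{-1}d\nu$. Finally $4\pi\nu_0+\int\mu^{-1}d\rho=G_0<\infty$.
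\end{proof}

It is convenient to combine $\nu_0$ and $\rho$ into the finite measure
\[
d\eta=2\pi\nu_0\,\delta_0+\frac{d\rho}{\mu(\mu+2)}
\]
on $[0,\infty)$. It satisfies
\begin{equation}\label{eta}
G_0-G_l=\lambda_l\int\frac{\mu+2}{\mu+\lambda_l}\,d\eta,\qquad G_1-G_l=(\lambda_l-2)\int\frac\mu{\mu+\lambda_l}\,d\eta,\qquad l\geq1 .
\end{equation}
By \eqref{hess}, the left-hand sides are differences of eigenvalues of the Hessian of $\log Z_\cA$ at $\log R$.

\subsection{Sum rules}

\subsubsection{The function $c_2$}
Let $\gamma_l$ be the eigenvalue of the Hessian of $W_{\cA,R}$ at $0$ on $\operatorname{Ran}\Pi_l$. Then $\gamma_l=N\lambda_l/12\pi+G_l+{\rm const}$. The harmonics of degree $1$ are tangent to the conformal orbit of the critical point $0$. Hence $\gamma_1=0$, which fixes the constant.

Any perturbation $h$ of $g_0$ is the sum of a term $2\omega g_0$ and a Lie derivative of $g_0$. It changes the Gauss curvature to first order by $\dot K=-(\nabla^2+2)\omega$. For traceless $h$ we have $\dot K=\frac12\nabla^a\nabla^bh_{ab}$, which contains only degrees $l\geq2$. By diffeomorphism invariance, the two-point function of the traceless part of the stress tensor is thus the quadratic form
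\[
h\longmapsto\sum_{l\geq2}\frac{\gamma_l}{(\lambda_l-2)^2}\|\Pi_l\dot K\|^2 .
\]
From \eqref{eta} we get
\[
\frac{\gamma_l}{(\lambda_l-2)^2}=\frac{c_2}{12\pi}\,\frac1{\lambda_l-2}+\int\frac1{\lambda_l+\mu}\,\frac{d\rho(\mu)}{(\mu+2)^2},
\]
where
\begin{equation}\label{c2}
c_2=N-\int k_2\,d\eta,\qquad k_2(\mu)=\frac{12\pi\mu}{\mu+2}.
\end{equation}
This is the spectral decomposition of the stress tensor. The integral runs over the principal and complementary series, with $\mu=\Delta(1-\Delta)>0$. The remaining term has $\mu=-2$, i.e.~$\Delta=2$. Its weight $c_2$, normalized to equal the central charge in a conformal theory, is the function $c_2(R)$ of \cite{L}.

\subsubsection{The function $c_1$}
The conservation law gives the sum rule \cite[(2.30)]{L}
\[
c_1=N-8\pi^2\int_{-1}^1r(\sigma)G(\sigma)\,d\sigma,\qquad r(\sigma)=1-\sigma-\sigma\log\frac{1+\sigma}2,
\]
which we take as the definition of $c_1(R)$. We have $\int r\,d\sigma=1$ and $(\cL+2)r=3\sigma$. Since $\cL D_\mu=\mu D_\mu$ on $(-1,1)$, Green's formula gives
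\[
(\mu+2)\int_{-1}^1rD_\mu\,d\sigma=\frac3{2\pi(\mu+2)}+2D_\mu(-1).
\]
Therefore, in agreement with \cite[(2.39)]{L},
\begin{equation}\label{c1}
c_1=N-\int k_1\,d\eta,\qquad k_1(\mu)=k_2(\mu)+16\pi^2\mu D_\mu(-1),\qquad k_1(0)=4\pi .
\end{equation}
By \eqref{green}, both $k_1$ and $k_2$ are continuous on the compact interval $[0,\infty]$.

\subsection{Continuity}

\begin{lemma}\label{dense}
The functions $(\mu+2)/(\mu+\lambda_l)$, $l\geq1$, span a dense subspace of $C([0,\infty])$.
\end{lemma}

\begin{proof}
Let $\tau$ be a finite signed measure on $[0,\infty]$ which annihilates them. The function
\[
\Phi(z)=\int\frac{\mu+2}{\mu+z(z+1)}\,d\tau(\mu)
\]
is holomorphic for $\Re z>0$ and vanishes at the positive integers. For $\Re z\geq1$ we have $|\mu+z(z+1)|\geq1$, so $\Phi(z)/z^2$ is bounded there. The integers violate the Blaschke condition, hence $\Phi=0$. Differentiating in $w=z(z+1)$ at $w=2$, we get $\int(\mu+2)^{-n}d\tau=0$ for all $n\geq0$. By the Weierstrass theorem $\tau=0$.
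\end{proof}

The function with $l=1$ is constant, so $G_0-G_1$ controls the total mass of $\eta$. Lemma~\ref{dense} and \eqref{eta} therefore have the following consequence.

\begin{corollary}\label{cont}
Let $\eta_p,\eta$ be finite positive measures on $[0,\infty)$. Suppose that for each $l\geq1$ the quantity $G_0-G_l$ given by \eqref{eta} for $\eta_p$ converges to the one for $\eta$. Then $\int k\,d\eta_p\to\int k\,d\eta$ for all $k\in C([0,\infty])$. This holds uniformly in a parameter if the hypothesis does and the masses of the limits are bounded.
\end{corollary}

As $R\to0$ we have $Z_\cA(\log R+\omega)\to1$ uniformly for bounded $\omega$. Hence $\eta\to0$ and $c_1(R),c_2(R)\to N$.

\subsection{The free massive scalar}\label{ss:free}
For $m>0$ and a one-component field $X$, we set
\begin{equation}\label{free}
Z^\fr_m(\omega)=\int_\rr\E\exp\Big(-\frac{m^2}2\int\e^{2\omega}\Big(\wick{(t+X)^2}+\frac\omega{2\pi}\Big)\Big)dt .
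\end{equation}
The term $\omega/2\pi$ converts the Wick square for $g_0$ into the Wick square for $\e^{2\omega}g_0$. The Gaussian integral converges and is holomorphic on the sets $\cO_M$ introduced in Sect.~\ref{sec4}; this also follows from the proof of Prop.~\ref{mix}.

The functions $Z^\fr_m(\log R+\omega)$ and $Z^\fr_{mR}(\omega)$ differ only by the exponential of a multiple of $\int\e^{2\omega}$. Adding the anomaly with $N=1$ and normalizing as in \eqref{norm}, we thus obtain a functional $W^\fr_\xi$ which depends only on $\xi=mR$.

At $\omega=0$ the measure in \eqref{free} is Gaussian with covariance $D_{m^2}$. Hence the Hessian of $\log Z_m^\fr$ at $\log R$ has the form \eqref{hess} with
\[
G=2\xi^4D_{\xi^2}^2 .
\]
The kernel $D_\mu$ is reflection positive \cite{NO}, and so is its square. Prop.~\ref{kl} thus gives a measure $\eta^\fr_\xi$, and \eqref{c2}, \eqref{c1} give functions $c_i^\fr(\xi)$. They are continuous in $\xi$ by Corollary~\ref{cont}. The function $c_2^\fr$ is studied in \cite[Sect.~4.1]{L}. We need only the following fact, which is proved in Appendix~\ref{app}.

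\begin{lemma}\label{range}
One has $\lim_{\xi\to0}c_2^\fr(\xi)=1$ and $\limsup_{\xi\to\infty}c_2^\fr(\xi)\leq0$.
\end{lemma}

\section{The semiclassical limit}\label{sec4}

In this section we add one more compact boson, whose potential has deep wells. The well which it occupies selects the couplings of the other fields. For $M>0$ let
\[
\cO_M=\{\omega\in C(\bS^2;\cc):\ \|\Re\omega\|_\infty<M,\ \|\Im\omega\|_\infty<\tfrac12\}.
\]

\begin{proposition}\label{mix}
Let $\cA_1,\dots,\cA_n$ be sine-Gordon models with the same lattice $\Gamma\subset\rr^N$, $N\geq0$, and let $m_1,\dots,m_n>0$. Repetitions are allowed. Then for small $\beta>0$ there are sine-Gordon models $\cB_\beta$ with lattice $\beta\zz\oplus\Gamma$, such that
\[
\lim_{\beta\to0}\frac{2\pi}\beta Z_{\cB_\beta}(\omega)=\sum_{j=1}^nZ^\fr_{m_j}(\omega)Z_{\cA_j}(\omega)
\]
uniformly on $\cO_M$, for every $M$.
\end{proposition}

\subsection{The potential}
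Let $u_j=2\pi j/n$, and define the trigonometric polynomials
\[
F(u)=\Big(\frac{\sin(nu/2)}{n\sin(u/2)}\Big)^2=\sum_kF_k\e^{\i ku},\qquad
U(u)=\frac{1-\cos nu}{n^2}\sum_jm_j^2F(u-u_j)=\sum_kU_k\e^{\i ku}.
\]
We have $F\geq0$, $F(u_i-u_j)=\delta_{ij}$ and $\sum_jF(u-u_j)=1$. Hence $U\geq0$, its zeros are the points $u_j$, and $U''(u_j)=m_j^2$. If $\delta(u)$ is the distance from $u$ to these zeros, then
\begin{equation}\label{U}
U\geq c\,\delta^2,\qquad U'^2\leq2\|U''\|_\infty U .
\end{equation}
Here and below, $c$ and $C$ denote positive constants which do not depend on $\beta$, $u$ or $\omega\in\cO_M$.

Let $g^j_\alpha$ be the couplings of $\cA_j$. We define $\cB_\beta$ by
\[
g_{(\beta k,\alpha)}=\beta^{-2}U_k\,\delta_{\alpha,0}+\sum_jF_k\e^{-\i ku_j}g^j_\alpha .
\]
For small $\beta$ this satisfies the conditions of Def.~\ref{def:model}. We write the new field as $u/\beta+X$, with $u$ uniform on $\rr/2\pi\zz$ and $X$ a one-component free field. We denote by $\E_u$ the expectation at fixed $u$, and by $V_{k,\alpha}$ the vertex operator of charge $(\beta k,\alpha)$. Then
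\[
I_{\cB_\beta}(\omega)=H(\e^{2\omega})+J,\qquad H(f)=\beta^{-2}\sum_kU_kV_{k,0}(f),\qquad J=\sum_{k,\alpha}V_{k,\alpha}(w^\beta_{k,\alpha}),
\]
where
\[
w^\beta_{k,\alpha}=\delta_{\alpha,0}U_k\e^{2\omega}\,\frac{\e^{-\beta^2k^2\omega/4\pi}-1}{\beta^2}+\sum_jF_k\e^{-\i ku_j}g^j_\alpha\,\e^{(2-\Delta_\alpha-\beta^2k^2/4\pi)\omega}.
\]
These finitely many functions are bounded, and they converge as $\beta\to0$, uniformly on $\bS^2$ and for $\omega\in\cO_M$.

\subsection{A uniform bound}

\begin{lemma}\label{bound}
For small $\beta$, all $u$ and all $\omega\in\cO_M$,
\[
\big(\E_u|\e^{-I_{\cB_\beta}(\omega)}|^2\big)^{1/2}\leq C\e^{-c\,\delta(u)^2/\beta^2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{chaos}~(1), $\E_u\e^{4|J|}\leq C$. Since $H(f)$ is real for real $f$, the Cauchy--Schwarz inequality reduces the problem to
\begin{equation}\label{Hb}
\E_u\e^{-H(f)}\leq C\e^{-c\,\delta(u)^2/\beta^2},\qquad f=4\Re\e^{2\omega}.
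\end{equation}
Note that $c\leq f\leq C$.

Write $X=X_L+Y$, where $X_L$ is the part of degree at most $L$. Let $s_L=\E X_L(x)^2$ and $\tilde u=u+\beta X_L$. We condition on $X_L$. Then $V_{k,0}(f)=\e^{\beta^2k^2s_L/2}M^{\beta k}(f\e^{\i k\tilde u})$, and therefore
\[
H(f)=\beta^{-2}\int fU(\tilde u)+\beta^{-1}Y\big(fU'(\tilde u)\big)+H_1+H_2,
\]
where
\[
H_1=\sum_{k\neq0}k^2U_kQ^{\beta k}(f\e^{\i k\tilde u}),\qquad H_2=\sum_kU_k\frac{\e^{\beta^2k^2s_L/2}-1}{\beta^2}M^{\beta k}(f\e^{\i k\tilde u}).
\]
Let $\E_Y$ be the expectation over $Y$. By Lemma~\ref{chaos}~(2) and H\"older's inequality, $\E_Y\e^{3|H_1|}\leq C$ if $L$ is large enough. For each fixed $L$ we have $\E_Y\e^{3|H_2|}\leq C$, by Lemma~\ref{chaos}~(1). Both bounds are uniform in $X_L$. The covariance of $Y$ is at most $\lambda_{L+1}^{-1}$, so another use of H\"older's inequality gives
\[
\E_Y\e^{-H(f)}\leq C\exp\Big(-\frac1{\beta^2}\int fU(\tilde u)+\frac3{2\beta^2\lambda_{L+1}}\|fU'(\tilde u)\|^2\Big).
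\]
By \eqref{U} we can fix $L$, independently of $\beta$, so large that the second term in the exponent is at most half the absolute value of the first. Then
\[
\E_Y\e^{-H(f)}\leq C\exp\Big(-\frac c{\beta^2}\int\delta(\tilde u)^2\Big).
\]
The function $\delta$ is $1$-Lipschitz. Hence for $0<\epsilon\leq\frac12$,
\[
\delta(\tilde u)^2\geq\epsilon\,\delta(u)^2-2\epsilon\beta^2X_L^2 .
\]
Since $X_L$ is a finite dimensional Gaussian vector, $\E\,\e^{2c\epsilon\|X_L\|^2}$ is finite for small $\epsilon$. This proves \eqref{Hb}.
\end{proof}

\subsection{Proof of Prop.~\ref{mix}}
Fix $j$ and $T>0$, and let $u=u_j+\beta t$ with $|t|\leq T$. The limits below are in $L^2(\E_u)$, and they are uniform for $|t|\leq T$ and $\omega\in\cO_M$.

For bounded $f$ we have
\[
V_{k,0}(f)=\e^{\i ku_j}\sum_{p\geq0}\frac{(\i k\beta)^p}{p!}\int f\,\wick{(t+X)^p}.
\]
The second moment of the last integral is at most
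\[
p!\,\|f\|_\infty^2\iint\big(t^2+|C(x,y)|\big)^p\leq(p!)^2\|f\|_\infty^2\iint\e^{T^2+|C(x,y)|},
\]
and the double integral is finite. The terms with $p\geq3$ thus sum to $O(\beta^3)$. Since $U(u_j)=U'(u_j)=0$, we get
\[
H(\e^{2\omega})\longrightarrow\frac{m_j^2}2\int\e^{2\omega}\wick{(t+X)^2}.
\]
Next, for bounded $w$,
\[
\E_u\big|V_{k,\alpha}(w)-\e^{\i ku}V_\alpha(w)\big|^2=\iint w(x)\overline{w(y)}\,d^{-|\alpha|^2/2\pi}\big(d^{-\beta^2k^2/2\pi}-1\big)\longrightarrow0 .
\]
Inserting the limits of $w^\beta_{k,\alpha}$ and using $F(u_j-u_i)=\delta_{ij}$, we obtain
\[
J\longrightarrow\frac{U''(u_j)}{4\pi}\int\omega\,\e^{2\omega}+I_{\cA_j}(\omega).
\]
Altogether,
\[
I_{\cB_\beta}(\omega)\longrightarrow I_{j,t}:=\frac{m_j^2}2\int\e^{2\omega}\Big(\wick{(t+X)^2}+\frac\omega{2\pi}\Big)+I_{\cA_j}(\omega).
\]

By Lemma~\ref{bound} and Fatou's lemma, the $L^2$ norm of $\e^{-I_{j,t}}$ is at most $C\e^{-ct^2}$. By \eqref{elem} and the Cauchy--Schwarz inequality, $\E_u\e^{-I_{\cB_\beta}(\omega)}$ converges uniformly to $\E\,\e^{-I_{j,t}}$. Finally,
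\[
\frac{2\pi}\beta Z_{\cB_\beta}(\omega)=\sum_j\int_{|t|\leq\pi/n\beta}\E_{u_j+\beta t}\,\e^{-I_{\cB_\beta}(\omega)}\,dt,
\]
and the integrands are bounded by $C\e^{-ct^2}$. The two terms of $I_{j,t}$ are independent, so $\int\E\,\e^{-I_{j,t}}dt=Z^\fr_{m_j}(\omega)Z_{\cA_j}(\omega)$. This completes the proof. \qed

\section{Proof of the main results}\label{sec5}

\subsection{Choice of energies and multiplicities}
Fix distinct radii $R_1,\dots,R_n$, masses $m_j>0$, and models $\cA_j$ with a common lattice. Let $\Lambda>0$ be a large parameter and $b=\max_jR_j^4$. We apply Prop.~\ref{mix} after two changes:
\begin{itemize}
\item we add $-\Lambda R_j^2/2\pi$ to the coupling $g^j_0$;
\item we repeat the pair $(m_j,\cA_j)$ exactly $n_j=\lceil\e^{\Lambda(b-R_j^4)}\rceil$ times.
\end{itemize}
Set $A(\omega)=\frac1{4\pi}\int\e^{2\omega}$, so that $A(\log R)=R^2$. For fixed $\Lambda$, the limit in Prop.~\ref{mix} is
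\begin{equation}\label{ZL}
Z^\Lambda=\sum_j\zeta_j,\qquad\zeta_j=n_j\e^{2\Lambda R_j^2A}\,Z^\fr_{m_j}Z_{\cA_j}.
\end{equation}
Completing the square, we get
\begin{equation}\label{square}
n_j\e^{2\Lambda R_j^2A}=\kappa_j\,\e^{\Lambda(b+A^2)}\,\e^{-\Lambda(A-R_j^2)^2},\qquad1\leq\kappa_j\leq2 .
\end{equation}
The dominant term of \eqref{ZL} is thus the one for which $R_j^2$ is closest to $A$.

\subsection{Proof of Theorem \ref{thm2}}
Take $m_j=\xi_j/R_j$. For each $j$, choose a small ball around $\log R_j$ in $C(\bS^2;\cc)$, independent of $\Lambda$, on which $|Z^\fr_{m_j}Z_{\cA_j}|\geq c$ and
\[
\Re(A-R_i^2)^2\geq\Re(A-R_j^2)^2+c\qquad\hbox{for }i\neq j .
\]
By \eqref{square} we have $Z^\Lambda=\zeta_j(1+O(\e^{-c\Lambda}))$ on this ball.

For $\Lambda=p$ large, choose $\beta$ so small that $\frac{2\pi}\beta Z_{\cB_\beta}/Z^\Lambda$ is within $1/p$ of $1$ on all $n$ balls. Call the resulting model $\cB_p$. On the $j$-th ball,
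\[
\log Z_{\cB_p}=\log Z^\fr_{m_j}+\log Z_{\cA_j}+2pR_j^2A+{\rm const}+O(1/p),
\]
with a holomorphic error term. The normalization \eqref{norm} removes the constant and the multiple of $A$. By Cauchy's estimate, it maps the error to a term which is again $O(1/p)$. The anomalies agree, so the theorem follows. \qed

\subsection{Proof of Corollary \ref{cor}}
Replacing $g_\alpha$ by $(R/R')^{2-\Delta_\alpha}g_\alpha$ turns $W_{\cA,R}$ into the functional of another model at any prescribed radius $R'$. Let $W_1,W_2$ be two functionals of the form $W^\fr_\xi+W_{\cA,R}$ with the same lattice. By Theorem~\ref{thm2}, there are models $\cB_p$ with $W_{\cB_p,1}\to W_1$ and $W_{\cB_p,2}\to W_2$. Monotonicity and continuity give $\cC(W_1)\geq\cC(W_2)$. Exchanging $W_1$ and $W_2$ gives equality.

If $\cC$ is additive, we subtract $\cC(W^\fr_\xi)$ and compare $\cA$ with the model whose couplings all vanish. \qed

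\subsection{Proof of Theorem \ref{thm1}}
We take $N=0$ and $Z_{\cA_j}=1$ in \eqref{ZL}, so that $\cB_\beta$ has one component. Set
\[
p_j(R)=\frac{\zeta_j(\log R)}{Z^\Lambda(\log R)},\qquad\theta_j(R)=R\partial_R\log\zeta_j(\log R),
\]
and let $\Var\theta(R)$ be the variance of the numbers $\theta_j(R)$ for the probabilities $p_j(R)$.

By rotation invariance, the differential of $\log\zeta_j$ at $\log R$ is $\omega\mapsto\frac{\theta_j}{4\pi}\int\omega$. Therefore
\[
\operatorname{Hess}\log Z^\Lambda=\sum_jp_j\operatorname{Hess}\log\zeta_j+\frac{\Var\theta}{4\pi}\,\Pi_0\qquad\hbox{at }\omega=\log R .
\]
The area term in $\log\zeta_j$ contributes a multiple of the identity, which cancels in differences of eigenvalues. By \eqref{eta}, these differences are the ones given by the measure
\[
\sum_jp_j(R)\,\eta^\fr_{m_jR}+\frac{\Var\theta(R)}{8\pi}\,\delta_0 .
\]
By Prop.~\ref{mix} and Cauchy's estimates, the Hessian of $\log Z_{\cB_\beta}$ at $\log R$ converges to that of $\log Z^\Lambda$, uniformly for $R\in[R_-,R_+]$. We now use Corollary~\ref{cont}, together with $k_2(0)=0$ and $k_1(0)=4\pi$. The $c$-functions of $\cB_\beta$ satisfy
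\begin{equation}\label{limit}
c_2(R)\to\sum_jp_j(R)\,c^\fr_2(m_jR),\qquad c_1(R)\to\sum_jp_j(R)\,c^\fr_1(m_jR)-\frac12\Var\theta(R)
\end{equation}
as $\beta\to0$, uniformly on $[R_-,R_+]$.

\subsubsection{Proof of \emph{(1)}}
We may assume $\epsilon<1$. Let $\epsilon'=\epsilon/6$. After changing $f$ by at most $\epsilon'$, we may assume that it takes values in $[\epsilon',1-\epsilon']$. By Lemma~\ref{range} and continuity, there is a compact interval $\Xi\subset(0,\infty)$ with $c_2^\fr(\Xi)\supset[\epsilon',1-\epsilon']$.

Choose $\tau>0$ such that
\[
|f(R)-f(R')|\leq\epsilon',\qquad|c_2^\fr(\xi R/R')-c_2^\fr(\xi)|\leq\epsilon'
\]
whenever $\xi\in\Xi$, $R,R'\in[R_-,R_+]$ and $|R^2-R'^2|\leq2\tau$. Choose $R_1,\dots,R_n\in[R_-,R_+]$ such that each point of $[R_-^2,R_+^2]$ is within $\tau$ of some $R_j^2$. Finally choose $m_j$ with $m_jR_j\in\Xi$ and $c_2^\fr(m_jR_j)=f(R_j)$.

If $|R^2-R_j^2|\leq2\tau$, then $|c^\fr_2(m_jR)-f(R)|\leq2\epsilon'$. Otherwise \eqref{square} gives $p_j(R)\leq C\e^{-3\Lambda\tau^2}$, with $C$ independent of $R$ and $\Lambda$. For large $\Lambda$, the first limit in \eqref{limit} is therefore within $3\epsilon'$ of $f$ on $[R_-,R_+]$. Fixing such a $\Lambda$ and taking $\beta$ small proves (1).

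\subsubsection{Proof of \emph{(2)}}
Take $n=2$, $m_1=m_2=1$, $R_1^2=\frac12R_*^2$ and $R_2^2=\frac32R_*^2$. Then $\theta_2-\theta_1=4\Lambda R_*^2R^2$, so
\[
\Var\theta(R)=16\Lambda^2R_*^4R^4\,p_1(R)p_2(R).
\]
By \eqref{square} we have $p_1(R_*)p_2(R_*)\geq2/9$, while $p_1(R_\pm)p_2(R_\pm)=O(\e^{-c\Lambda})$. As $\Lambda\to\infty$, the second limit in \eqref{limit} thus tends to $-\infty$ at $R_*$ and to $c_1^\fr(R_\pm)$ at $R_\pm$. Taking $\Lambda$ large and then $\beta$ small proves (2). \qed

\appendix

\section{Proof of Lemma \ref{range}}\label{app}

Let $s=\xi^2$ and $G=2s^2D_s^2$. By \eqref{eta}, $G_1-G_2=4\int\frac\mu{\mu+6}d\eta^\fr_\xi$. Comparing with \eqref{c2}, we get
\begin{equation}\label{two}
3\pi(G_1-G_2)\leq1-c_2^\fr(\xi)\leq9\pi(G_1-G_2).
\end{equation}
We regard $D_s(\sigma)$ as a function on $\bS^2$, so that $G_1-G_2=2s^2\int D_s^2\,(P_1-P_2)$.

As $s\to0$, the function $D_s-(4\pi s)^{-1}$ stays bounded in $L^2$. Since $\int(P_1-P_2)=0$, we obtain $G_1-G_2=O(s)$. This proves the first statement.

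For $s\to\infty$ we write $P_1-P_2=2(1-\sigma)-\frac32(1-\sigma)^2$. The Legendre coefficients of $D_s$ are $b_l=(\lambda_l+s)^{-1}$, and $b_l-b_{l+1}=2(l+1)b_lb_{l+1}$. By the recurrence relation for $P_l$, the coefficients of $(1-\sigma)D_s$ are
\[
\frac{(l+1)(b_l-b_{l+1})-l(b_{l-1}-b_l)}{2l+1}=2(s-\lambda_l)\,b_{l-1}b_lb_{l+1},\qquad b_{-1}:=b_0 .
\]
They are bounded in absolute value by $2b_{l-1}^2$. Parseval's identity gives $\int(1-\sigma)^2D_s^2=O(s^{-3})$, and also
\[
\int(1-\sigma)D_s^2=\frac1{4\pi}\sum_{l\geq0}(l+1)(b_l-b_{l+1})^2=\frac1\pi\sum_{l\geq0}(l+1)^3b_l^2b_{l+1}^2 .
\]
Comparing the last sum with a Riemann sum, we find that this is asymptotic to
\[
\frac1{\pi s^2}\int_0^\infty\frac{t^3\,dt}{(1+t^2)^4}=\frac1{12\pi s^2}.
\]
Hence $G_1-G_2\to1/3\pi$, and the second statement follows from \eqref{two}. \qed

\end{document}
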